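# A short free-field proof of the Adamović–Milas theorem on the vertex algebras $\mathcal C_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every integer $p\ge1$, Adamović and Milas constructed a simple conformal extension of $L_{-2+1/p}(\mathfrak{sl}_2)\otimes L_{-2-p}(\mathfrak{sl}_2)$ with a Peter–Weyl type decomposition. We give a direct proof of their theorem. We add one monomial to each of two Wakimoto realizations and take the locally finite vectors. The decomposition then follows from a triangular $3\times3$ linear system, and simplicity is proved much as for the Weyl algebra.

## 1. Introduction

Write $L_k(m)=L_{\widehat{\mathfrak{sl}}_2}((k-m)\Lambda_0+m\Lambda_1)$, so that $L_k(0)$ is the simple affine vertex algebra of level $k$. Fix an integer $p\ge1$ and put
$$k=-2+\frac1p,\qquad \bar k=-2-p .$$

**Theorem** (Adamović–Milas [AM, Theorem 1.1]). *There is a simple vertex algebra $\mathcal C_p$ into which $L_k(0)\otimes L_{\bar k}(0)$ embeds conformally, such that*
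$$\mathcal C_p\cong\bigoplus_{\ell\ge0}L_k(\ell)\otimes L_{\bar k}(p\ell).$$

**Previous work.** For $p=1$ one can take chiral differential operators on $SL_2$. For $p=2$ one can take the rank three $\beta\gamma$-system [AKMPP, §9]. The only proof for general $p$ that I know is that of [AM]. It uses:

1. the simplicity and Peter–Weyl decomposition of chiral differential operators on $SL_2$ at levels $-2\pm1/p$;
2. Drinfeld–Sokolov reduction, including the simplicity of the resulting equivariant $W$-algebra [Ar];
3. inverse Hamiltonian reduction of irreducible Virasoro modules [Ad, ACGY];
4. fusion rules for affine and Virasoro modules.

**What is new.** The proof below uses none of these four ingredients. It constructs the algebra inside a free-field algebra, by formulas (3) and (4), and shows that it is generated by the currents and one lattice vector. The new points are these formulas for $p\ge2$ and the direct computation of the multiplicity spaces in Proposition 3. We do not use or reprove the description by inverse reduction in [AM, Theorem 1.2].

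Apart from basic vertex algebra theory and the Wakimoto formulas, the only input is complete reducibility at the single level $-2+1/p$. This standard fact is also an input in [AM]. For completeness, the appendix derives it from the Kac–Kazhdan determinant.

**Credit for ideas.** For $p=1$, formula (3) is the realization of the regular representation due to Feigin–Parkhomenko [FP] and Frenkel–Styrkas [FS]. The ideas of passing to an integrable part and of inverting a root current come from [Ad, ACGY]. The filtration in §4 is of Kazhdan type. Proposition 5 adapts the usual argument with an invariant bilinear form.

## 2. Two standard facts

We write $Y(u,z)=\sum u_nz^{-n-1}$ for every vector $u$, and $\partial$ for the translation operator.

A smooth $\widehat{\mathfrak{sl}}_2$-module is *locally finite* if each vector lies in a finite-dimensional $\mathfrak{sl}_2[t]$-submodule. This property passes to submodules and quotients. A nonzero vector $v$ is *singular of weight $m$* if $h_0v=mv$ and $v$ is killed by $e_0$ and $t\,\mathfrak{sl}_2[t]$. At level $k'$, such a vector satisfies
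$$f_1e_{-1}^jv=j(k'-m-j+1)\,e_{-1}^{j-1}v. \tag{1}$$

**Fact A.** *A nonzero locally finite module has a singular vector, and every singular vector $v$ in it has weight in $\mathbb Z_{\ge0}$. If the level is negative, then $f_1^je_{-1}^jv$ is a nonzero multiple of $v$ for all $j\geq 0$.*

Indeed, the radical of the perfect Lie algebra $\mathfrak{sl}_2[t]/(t^N)$ kills every finite-dimensional irreducible module. The last assertion follows from (1).

**Fact B** (see [C, CY] or the appendix). *At level $k=-2+1/p$, the Weyl modules are irreducible, and every locally finite module is a direct sum of Weyl modules $L_k(\ell)$, $\ell\in\mathbb Z_{\ge0}$.*

## 3. The construction

### Free fields

Take two $\beta\gamma$-systems and two Heisenberg fields, with
$$[\beta_\lambda\gamma]=[\bar\beta_\lambda\bar\gamma]=1,\qquad [b_\lambda b]=\tfrac2p\lambda,\qquad[\bar b_\lambda\bar b]=-2p\lambda .$$
These four systems commute with each other. The vector $\mu=\frac12(pb-\bar b)$ is isotropic. Adjoining the lattice vectors $x^n=e^{n\mu}$, $n\in\mathbb Z$, therefore gives a vertex algebra $\mathbb F$. In it,
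$$b_0x^n=nx^n,\qquad \bar b_0x^n=pn\,x^n,\qquad \partial x=\mu_{-1}x,$$
$$Y(x^n,z)=(e^{z\partial}x^n)\exp\Big(-n\sum_{j\ge1}\frac{\mu_j}{j}z^{-j}\Big). \tag{2}$$

We identify the Fock space $\mathbb F$ with the ring of differential polynomials in
$$x^{\pm1},\ \gamma,\ \bar\gamma,\ \bar b,\ \beta,\ \bar\beta .$$
Thus $\mu=\partial x/x$ and $b=(\bar b+2\mu)/p$. **Juxtaposition of vectors means the commutative product of this ring**, which corresponds to free-field normal ordering. For a $\beta\gamma$ or Heisenberg field $u$ and $n\ge0$, the mode $u_{-n-1}$ is multiplication by $\partial^nu/n!$, and the annihilation operator $u_n$ is a derivation of the ring.

### The currents

The Wakimoto currents [W; FB, Ch. 11]
$$e=\beta,\qquad h=b-2\gamma\beta,\qquad f^\circ=\gamma b-\gamma^2\beta+k\,\partial\gamma$$
generate an action of $\widehat{\mathfrak{sl}}_2$ of level $k$. The same formulas with bars give commuting currents $\bar e,\bar h,\bar f^\circ$ of level $\bar k$. Define
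$$f=f^\circ+s,\qquad \bar f=\bar f^\circ+p^2\bar s,\qquad\text{where}\quad s=\bar\beta^{\,p}x^{-2},\quad \bar s=\beta\bar\beta^{\,p-1}x^{-2}. \tag{3}$$

**Lemma 1.** *The triples $(e,h,f)$ and $(\bar e,\bar h,\bar f)$ generate commuting actions of $\widehat{\mathfrak{sl}}_2$ of levels $k$ and $\bar k$.*

*Proof.* All brackets among $e,\bar e,s,\bar s$ vanish. Moreover,
$$[h_\lambda s]=-2s,\qquad[\bar h_\lambda\bar s]=-2\bar s,\qquad[h_\lambda\bar s]=[\bar h_\lambda s]=0 .$$
It remains to show that $[f_\lambda f]$, $[\bar f_\lambda\bar f]$ and $[f_\lambda\bar f]$ vanish.

The vector $v=x^{-2}$ is singular of weight $m=-2$ for $(e,h,f^\circ)$, and $f_0^\circ v=m\gamma v$. Commuting $f_n^\circ$ past $e_{-1}^j$ gives
$$[f^\circ{}_\lambda\,\beta^jv]=(m+2j)\gamma\beta^jv-j\big(b\beta^{j-1}+\partial(\beta^{j-1})\big)v+\lambda\, j(k-m-j+1)\beta^{j-1}v .$$
The barred formula holds with $m=-2p$.

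Take $j=0$ in the unbarred formula and $j=p-1$ in the barred one. We find that $[f^\circ{}_\lambda s]$ and $[\bar f^\circ{}_\lambda\bar s]$ do not depend on $\lambda$. By skew-symmetry they cancel against $[s_\lambda f^\circ]$ and $[\bar s_\lambda\bar f^\circ]$. Hence $[f_\lambda f]=[\bar f_\lambda\bar f]=0$.

Now put $r=\bar\beta^{\,p-1}x^{-2}$, and take $j=1$ and $j=p$ respectively. Since $\partial x^{-2}=(\bar b-pb)x^{-2}$, we get
$$[f^\circ{}_\lambda\bar s]=(\lambda/p-b)\,r,\qquad[\bar f^\circ{}_\lambda s]=-p(\lambda+\partial+pb)\,r .$$
Skew-symmetry gives $[s_\lambda\bar f^\circ]=-p^2(\lambda/p-b)r$. Therefore $[f_\lambda\bar f]=p^2[f^\circ{}_\lambda\bar s]+[s_\lambda\bar f^\circ]=0$. ∎

### The algebra

Let $\mathfrak a=\langle e,h,f\rangle$, $\bar{\mathfrak a}=\langle\bar e,\bar h,\bar f\rangle$ and $\mathfrak g=\mathfrak a\oplus\bar{\mathfrak a}$. Hats denote affinizations. Define
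$$\mathcal C=\{v\in\mathbb F:\ \dim U(\mathfrak g[t])v<\infty\}. \tag{4}$$
We shall prove the theorem with $\mathcal C_p=\mathcal C$.

The nonnegative modes of $s$ and $\bar s$ kill $x^n$. So $x^n$ is singular for both actions, with weights $n$ and $pn$, and
$$f_0x^n=n\gamma x^n,\qquad \bar f_0x^n=pn\,\bar\gamma x^n.$$
Consequently,
$$(h_{-1}h_0+2e_{-1}f_0)x^n=n\,bx^n,\qquad(\bar h_{-1}\bar h_0+2\bar e_{-1}\bar f_0)x^n=pn\,\bar bx^n . \tag{5}$$

**Lemma 2.** *$\mathcal C$ is a vertex subalgebra containing the currents and all $x^\ell$ with $\ell\ge0$.*

*Proof.* Clearly $\mathcal C$ contains $1$ and the currents. Let $A,B$ be finite-dimensional $\mathfrak g[t]$-submodules of $\mathbb F$, and let $m\in\mathbb Z$. The vectors $u_nv$ with $u\in A$, $v\in B$, $n\ge m$ span a finite-dimensional space. It is $\mathfrak g[t]$-stable by the commutator formula. So $\mathcal C$ is a subalgebra.

It remains to show $x\in\mathcal C$, for which it suffices that $f_0^2x=\bar f_0^{\,p+1}x=0$. The first equation follows from $f_0x=\gamma x$ and $f_0\gamma=-\gamma^2$. For the second, put $w=\bar\gamma x$, so that $\bar f_0x=pw$. Directly from the definitions,
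$$\begin{aligned}
\bar f_0w&=(p-1)\big(\bar\gamma^2x+p^2\beta\bar\beta^{\,p-2}x^{-1}\big),\\
\bar h_{-1}w&=(\bar\gamma\bar b-2\bar\gamma^2\bar\beta-2\partial\bar\gamma)\,x,\\
\bar f_{-1}x&=(\bar\gamma\bar b-\bar\gamma^2\bar\beta-2\partial\bar\gamma+p^2\bar s)\,x,
\end{aligned}$$
where the first line is zero if $p=1$. Hence
$$\bar e_{-1}\bar f_0w=(p-1)(\bar f_{-1}x-\bar h_{-1}w). \tag{6}$$
This is the case $j=1$ of
$$\bar e_{-1}\bar f_0^{\,j+1}x=(p-j)\Big((p-j+1)\bar f_{-1}\bar f_0^{\,j-1}x-\bar h_{-1}\bar f_0^{\,j}x\Big).$$
Applying $\bar f_0$ turns case $j$ into case $j+1$. At $j=p$ the right side is zero. Since $\bar e_{-1}$ is multiplication by $\bar\beta$, we get $\bar f_0^{\,p+1}x=0$. ∎

## 4. The decomposition

By Fact B,
$$\mathcal C=\bigoplus_{\ell\ge0}L_k(\ell)\otimes N_\ell , \tag{7}$$
where $N_\ell\subset\mathcal C$ consists of $0$ and the $\widehat{\mathfrak a}$-singular vectors of weight $\ell$. It is a locally finite $\widehat{\bar{\mathfrak a}}$-module, and it contains $M_\ell:=U(\widehat{\bar{\mathfrak a}})x^\ell$.

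We compare $N_\ell$ and $M_\ell$ by leading terms. Grade the ring $\mathbb F$ by
$$\deg(x,\gamma,\bar\gamma,\bar b,\beta,\bar\beta)=(0,-1,1,1,2,0),$$
with $\partial$ preserving degree. For $v\ne0$, let $\sigma(v)$ be its component of highest degree, and let $\deg v$ be that degree. The currents $e,h,f$ have degrees $2,1,0$. The currents $\bar e,\bar h,\bar f$ have degrees $0,1,2$ and leading terms
$$E=\bar\beta,\qquad H=\bar b-2\bar\gamma\bar\beta,\qquad F=\bar\gamma\bar b-\bar\gamma^2\bar\beta+p^2\beta\bar\beta^{\,p-1}x^{-2}. \tag{8}$$

An annihilation operator of a free field $u$ raises degree by at most $\deg u-1$. Let $J$ be one of the six currents, and expand $Y(J,z)$ in normal order, using (2). A term with $i$ annihilation operators raises degree by at most $\deg J-i$. The terms with $i=0$ give multiplication by $e^{z\partial}J$, and those with $i=1$ are derivations. So for $n\ge0$:

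* **(S1)** $\sigma(J_{-n-1}v)=\frac1{n!}\,\partial^n\sigma(J)\cdot\sigma(v)$.
* **(S2)** $J_n$ raises degree by at most $\deg J-1$. Its component $J_{[n]}$ of that degree is a derivation of the ring $\mathbb F$, and $[J_{[n]},\partial]=nJ_{[n-1]}$.

In particular, $J_nv=0$ implies $J_{[n]}\sigma(v)=0$.

**Proposition 3.** $N_\ell=M_\ell$.

*Proof.* Invert $\bar\beta$ in the commutative ring $\mathbb F$. Then (8) can be solved for $\bar\beta,\bar b,\beta$. So $\mathbb F[\bar\beta^{-1}]$ is the ring of differential polynomials in $\gamma,x^{\pm1},\bar\gamma$ over
$$S=\mathbb C[E^{-1},\ \partial^nE,\ \partial^nH,\ \partial^nF:\ n\ge0].$$
Let $0\neq v\in N_\ell$, and write $P=\sigma(v)$ in these coordinates. Recall that $w=\bar\gamma x$.

*Step 1: $P\in\sum_{j=0}^{\ell}S\,w^jx^{\ell-j}$.*

Let $J\in\{e,h,f\}$. All $J_{[n]}$ kill $S$, because the two actions commute. For $n\ge1$ they also kill $\gamma,x,\bar\gamma$. For $n=0$ they act as follows:
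$$\begin{array}{c|ccc}
&\gamma&x&\bar\gamma\\\hline
e_{[0]}&1&0&0\\
h_{[0]}&-2\gamma&x&0\\
f_{[0]}&-\gamma^2&\gamma x&pE^{p-1}x^{-2}
\end{array}$$

Suppose $P$ involves a derivative of $\gamma$, $x$ or $\bar\gamma$, and let $n\ge1$ be the highest order that occurs. Write $u^{(n)}=\partial^nu$. By (S2),
$$0=J_{[n]}P=n!\sum_{u\in\{\gamma,x,\bar\gamma\}}(J_{[0]}u)\,\frac{\partial P}{\partial u^{(n)}}\qquad(J=e,h,f).$$
The matrix above is invertible, so all three partial derivatives vanish. This contradicts the choice of $n$.

Thus $P\in S[\gamma,x^{\pm1},\bar\gamma]$. The equations $e_{[0]}P=0$ and $h_{[0]}P=\ell P$ now give $P=x^\ell Q$ with $Q\in S[\bar\gamma]$.

By local finiteness $f_0^{\ell+1}v=0$, so $f_{[0]}^{\ell+1}P=0$. The derivation $f_{[0]}$ preserves the ideal $(\gamma)$ of $S[\gamma,x^{\pm1},\bar\gamma]$. On the quotient it acts as $pE^{p-1}x^{-2}\,\partial/\partial\bar\gamma$. So $Q$ has degree at most $\ell$ in $\bar\gamma$, as claimed.

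*Step 2: $\bar e_{-1}^{\,i}v\in M_\ell$ for some $i\geq 0$.*

The derivation $D=\bar f_{[0]}$ preserves $S$, since $DE=-H$, $DH=2F$ and $DF=0$. We have $Dx=pw$, and (6) gives
$$Dw=(p-1)E^{-1}(Fx-Hw).$$
Hence, for $0\le j\le\ell$,
$$D^jx^\ell\in\frac{p^j\,\ell!}{(\ell-j)!}\,w^jx^{\ell-j}+\sum_{i<j}S\,w^ix^{\ell-i}.$$
In particular $D^jx^\ell\neq0$, so it equals $\sigma(\bar f_0^{\,j}x^\ell)$. By Step 1 and this triangularity, for some $i\geq 0$ we have
$$E^iP=\sum_{j=0}^\ell q_j\,\sigma(\bar f_0^{\,j}x^\ell),$$
where $q_j$ is a differential polynomial in $E,H,F$, homogeneous of degree $\deg v-j$.

By (S1), there is $u\in M_\ell$ with $\sigma(u)=E^iP=\sigma(\bar e_{-1}^{\,i}v)$. Since $\deg E=0$, the vector $\bar e_{-1}^{\,i}v-u\in N_\ell$ is zero or has smaller degree than $v$. Step 1 shows that nonzero vectors of $N_\ell$ have nonnegative degree. Induction on the degree proves the claim.

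*Step 3.* By Step 2, $\bar e_{-1}$ is locally nilpotent on $N_\ell/M_\ell$. This is a locally finite module of negative level, so it is zero by Fact A. ∎

By (7) and Proposition 3, $\mathcal C$ is generated by the currents and $x$. Let $\omega$ be the sum of the two Sugawara vectors. By (5),
$$\omega_0x=\frac{bx}{2(k+2)}+\frac{p\,\bar bx}{2(\bar k+2)}=\mu x=\partial x .$$
The vertex algebra derivations $\omega_0$ and $\partial$ also agree on the currents, so they agree on $\mathcal C$. The operator $\omega_1$ is diagonalizable, because (7) is a sum of highest weight modules. Hence **$\omega$ is a conformal vector of $\mathcal C$.**

## 5. Simplicity and irreducibility

**Proposition 4.** *$\mathcal C$ is simple.*

*Proof.* Let $I$ be a nonzero ideal. We first find a power of $x$ in $I$.

Choose $0\ne v\in I$ of least total polynomial degree in $\bar b,\beta,\bar\beta$ and their derivatives. The nonnegative modes of $x,\gamma x,\bar\gamma x\in\mathcal C$ lower this degree, so they kill $v$. In other words, $Y(x,z)v$, $Y(\gamma x,z)v$ and $Y(\bar\gamma x,z)v$ have no poles.

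In (2), the factor $e^{z\partial}x$ is an invertible power series. So the exponential factor of $Y(x,z)$ fixes $v$. Taking its logarithm gives $\mu_jv=0$ for all $j\ge1$. This says that $v$ involves neither $\bar b$ nor its derivatives. It follows that $Y(\gamma,z)v$ and $Y(\bar\gamma,z)v$ have no poles, so $v$ does not involve $\beta,\bar\beta$ or their derivatives either.

For $n\geq 0$, the modes $e_n$ and $\bar e_n$ differentiate with respect to $\gamma_{-n-1}$ and $\bar\gamma_{-n-1}$. Applying them, we obtain a nonzero element of
$$I\cap\mathbb C[x^{\pm1},\mu_{-1},\mu_{-2},\dots].$$
On this subring $h_n=n\,\partial/\partial\mu_{-n}$ for $n\ge1$, and $h_0$ separates the powers of $x$. Hence $x^\ell\in I$ for some $\ell$, and $\ell\ge0$ by Fact A.

We now lower the exponent. Suppose $\ell\ge1$. Then $x^{\ell+1}\in I$, and (5) gives $\bar bx^\ell,\ \bar bx^{\ell+1}\in I$. The commutators $[\bar b_{-1},(\gamma x)_{-1}]=p(\gamma x)_{-2}$ and $[f_0,\bar b_{-1}]=2p\,s_{-1}$ give
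$$\begin{aligned}
\gamma\bar bx^{\ell+1}&=(\gamma x)_{-1}(\bar bx^\ell)+p\,(\gamma x)_{-2}x^\ell\ \in I,\\
2p\,\bar\beta^{\,p}x^{\ell-1}&=f_0(\bar bx^{\ell+1})-(\ell+1)\,\gamma\bar bx^{\ell+1}\ \in I .
\end{aligned}$$
So $\bar e_{-1}^{\,p}x^{\ell-1}\in I$, and $x^{\ell-1}\in I$ by Fact A. By induction, $1\in I$. ∎

**Proposition 5.** $N_\ell\cong L_{\bar k}(p\ell)$.

*Proof.* By Proposition 3, $N_\ell$ is a highest weight module of weight $p\ell$. Suppose it has a nonzero proper submodule, and let $v$ be a singular vector of that submodule, of weight $m$. Then $m\ne p\ell$. Otherwise $v$ would have the same Sugawara eigenvalue as $x^\ell$, and would be a multiple of it.

Thus $B=U(\mathfrak g)v$ is a $\mathfrak g[t]$-stable irreducible $\mathfrak g$-module of highest weight $(\ell,m)$. It is self-dual, and it is not isomorphic to any $X_j:=U(\mathfrak g)x^j$, since $X_j$ has highest weight $(j,pj)$.

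Define $\epsilon:\mathcal C\to\mathbb C$ by projecting to the summand of (7) that contains $1$, and then to its lowest weight space $\mathbb C1$. Then $\epsilon\circ J_n=0$ for all $J\in\mathfrak g$ and $n\le0$. Put
$$K=\{u\in\mathcal C:\ \epsilon(u_nB)=0\text{ for all }n\in\mathbb Z\}.$$

Each pairing $(u,v')\mapsto\epsilon(u_nv')$ is $\mathfrak g$-invariant. By Schur's lemma, $K$ contains every $X_j$.

Next let $u\in K$, $J\in\mathfrak g$ and $i\ge1$. Every mode of $J_{-i}u$ is a combination of operators $J_ru_n$ with $r<0$ and $u_nJ_r$ with $r\ge0$. In the first case $\epsilon\circ J_r=0$, and in the second $J_rB\subset B$. So $J_{-i}u\in K$.

By (7) and Proposition 3, it follows that $K=\mathcal C$. Hence $\epsilon$ vanishes on
$$\operatorname{span}\{u_nv:\ u\in\mathcal C,\ n\in\mathbb Z\}.$$
This span contains $v$ and is stable under all modes [LL, Prop. 4.5.6], including $\partial=\omega_0$. As $\epsilon(1)=1$, it is a nonzero proper ideal, contradicting Proposition 4. ∎

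**Proof of the Theorem.** The algebra $\mathcal C$ is simple by Proposition 4. It has the stated decomposition by (7) and Proposition 5. The summand $\ell=0$ is the subalgebra $L_k(0)\otimes L_{\bar k}(0)$ generated by the currents. Its conformal vector $\omega$ is a conformal vector of $\mathcal C$, by the end of §4. ∎

## Appendix: proof of Fact B

This fact is known. We include a derivation to make the external input explicit.

**Irreducibility.** Consider the Verma module of level $\kappa-2$, $\kappa\ne0$, whose generator $v$ has weight $y-1$. By Kac–Kazhdan [KK], its contravariant form on the weight space lying $\eta$ below the top has determinant
$$D_\eta(y,\kappa)=\prod_{\pm\alpha+n\delta>0}\ \prod_{r\ge1}(\pm y+n\kappa-r)^{\mathcal P(\eta-r(\pm\alpha+n\delta))}.$$
Here $\mathcal P$ is the Kostant partition function. We ignore nonzero constants and powers of $\kappa$.

Put $q=\ell+1$ and $y=q+\varepsilon$. Use the basis $uf_0^jv$, with $u$ a PBW monomial in negative modes. At $\varepsilon=0$, the vectors with $j\ge q$ span a Verma submodule with parameter $-q$, and the quotient is the Weyl module of weight $\ell$. The rows and columns with $j\ge q$ are therefore divisible by $\varepsilon$. Dividing their diagonal block by $\varepsilon$ and setting $\varepsilon=0$ gives a contravariant form on this submodule, with value $q!\,\ell!$ on its generator. So the determinant for the Weyl module is
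$$\frac{\lim_{\varepsilon\to0}\varepsilon^{-\mathcal P(\eta-q\alpha)}D_\eta(q+\varepsilon,\kappa)}{D_{\eta-q\alpha}(-q,\kappa)} .$$

The factors that vanish at $\kappa=1/p$ are the following, for $j\ge1$:

| sign | $(n,r)$ in the numerator | $(n,r)$ in the denominator | exponent in both |
|---|---|---|---|
| $+$ | $(pj,\ q+j)$ | $(p(q+j),\ j)$ | $\mathcal P(\eta-(q+j)\alpha-pj(q+j)\delta)$ |
| $-$ | $(p(q+j),\ j)$ | $(pj,\ q+j)$ | $\mathcal P(\eta+j\alpha-pj(q+j)\delta)$ |

The zeros cancel. So the form is nondegenerate and the Weyl module is irreducible.

**Complete reducibility.** A cyclic locally finite module is a quotient of a module induced from a finite-dimensional smooth $\mathfrak{sl}_2[t]$-module. It therefore has finite length, with Weyl modules as composition factors. It suffices to split every extension
$$0\to L_k(m)\to M\to L_k(\ell)\to0 .$$
Passing to contragredients if necessary, assume $\ell\le m$. Then $p\ell(\ell+2)/4$ is the lowest Sugawara eigenvalue on $M$. Its generalized eigenspace is a finite-dimensional $\mathfrak{sl}_2$-module killed by $t\,\mathfrak{sl}_2[t]$. So the generator of $L_k(\ell)$ lifts to a singular vector in this eigenspace. The universal property of the Weyl module gives the splitting. ∎
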